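\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\nwd}{\mathrm{nwd}}
\DeclareMathOperator{\FinBW}{FinBW}

\begin{document}

\title[A short proof of the characterization of FinBW classes]{A short proof of the characterization of FinBW classes via Kat\v{e}tov order}
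\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Filip\'{o}w, Kowitz and Kwela used the Kat\v{e}tov order to characterize, under the Continuum Hypothesis, the inclusions between classes of sequentially compact spaces given by partition regular functions. These classes include Hindman, Ramsey and van der Waerden spaces.

We give a short, self-contained proof of the characterization. It is based on lower bounds of countable families modulo an ideal, and it obtains all parts of the theorem from a single recursion.

We also show that one of the three parts is false as originally stated: small accretions have to be assumed of both functions, and not just of the second. We prove that part with this assumption, which holds in all of its original applications, and the other two parts unchanged.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

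A partition theorem gives rise to a strong form of sequential compactness, in which every sequence must have a convergent subsequence whose index set is large in the sense of that theorem. A space is called:
\begin{itemize}
\item \emph{van der Waerden} \cite{KojmanW} if the index set can be chosen to contain arbitrarily long arithmetic progressions;
\item an \emph{$\I$-space} \cite{Flaskova} if it can be chosen outside a given ideal $\I$;
\item \emph{Hindman} \cite{KojmanH} or \emph{Ramsey} \cite{BKT,KubisSzeptycki} if it can be chosen to consist of all finite sums or all pairs, respectively, from an infinite set $D$. Here convergence means that the subsequence falls into any given neighborhood of the limit once finitely many elements of $D$ are discarded.
\end{itemize}

Kojman and Shelah \cite{KojmanShelah} used the Continuum Hypothesis (CH) to build an almost disjoint family whose compactified Mr\'{o}wka space is van der Waerden but not Hindman. Separation problems of this kind were linked to the Kat\v{e}tov order in \cite{FKKT} for Hindman spaces and in \cite{Kwela} for $\I$-spaces. Kubi\'{s} and Szeptycki \cite{KubisSzeptycki} separated Ramsey properties of different dimensions with almost disjoint families that are not maximal.

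Filip\'{o}w, Kowitz and Kwela \cite{FKK} described each of the classes listed above as $\FinBW(\rho)$ for a partition regular function $\rho$. Their characterization \cite[Theorem~16.1]{FKK} says that, under CH and suitable assumptions on $\rho_1$ and $\rho_2$, there is a space in $\FinBW(\rho_1)\setminus\FinBW(\rho_2)$ exactly when $\rho_2$ is not below $\rho_1$ in the Kat\v{e}tov order. Two variants use the Kat\v{e}tov order on the associated ideals. In every case the space can be taken to be a compactified Mr\'{o}wka space of size $\continuum$. (Our references to \cite{FKK} are to the arXiv version of July 2023.)

This note has two aims. The first is a short proof of the characterization (Theorem~\ref{thm:main}). The proof in \cite{FKK} rests on two separate transfinite constructions \cite[Lemmas~14.2 and 15.1]{FKK}, the second of which has three nested levels of cases. They are supported by further results on Mr\'{o}wka spaces and tallness \cite[Propositions~8.1 and 12.2, Lemmas~12.1, 13.1 and 14.1]{FKK}. We instead call a countable family \emph{thick} if it has a positive lower bound modulo the ideal, and \emph{thin} otherwise. Both Kat\v{e}tov hypotheses then have the same consequence: \emph{every map sends some thick family to a thin one}. From this, one diagonalization (Lemma~\ref{lem:diagonal}), one convergence criterion (Lemma~\ref{lem:convergence}) and one recursion without cases (Theorem~\ref{thm:construction}) produce the space. The general plan, a recursion of length $\omega_1$ in which each sequence is threatened by only countably many members of the family, is inherited from \cite{KojmanShelah,KubisSzeptycki,FKK}. No result of those papers is used in the proof.

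The second aim is a correction. Item (1) of \cite[Theorem~16.1]{FKK} assumes small accretions only of $\rho_2$. In that form it cannot be proved, because Example~\ref{ex:counter} refutes it in ZFC. We therefore prove item (1) assuming small accretions of $\rho_1$ as well. This is the setting announced in the opening paragraph of \cite[Part~4]{FKK}, and it covers every application made there. The remaining items and the form of the space are exactly as in \cite{FKK}.

\section{Preliminaries}

The sets $\Lambda$ and $\Omega$, with or without indices, are countably infinite. An \emph{ideal} on $\Lambda$ is a family $\I$ of subsets of $\Lambda$ that is closed under subsets and finite unions, contains the finite sets and omits $\Lambda$. Sets outside $\I$ are \emph{positive} and form the family $\I^+$. Complements of members of $\I$ form the filter $\I^*$. We write $A\subseteq^*B$ if $A\setminus B$ is finite, and $f[\cB]=\{f[B]:B\in\cB\}$ for a function $f$ and a family $\cB$.

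\subsection{Partition regular functions}

The notions in this subsection come from \cite{FKK}. We phrase them in terms of filters.

\begin{definition}
Let $\cF$ be a nonempty family of infinite subsets of $\Omega$, closed under removing finite sets. A function $\rho:\cF\to[\Lambda]^\omega$ is \emph{partition regular} if:
\begin{itemize}
\item[(M)] $\rho(E)\subseteq\rho(F)$ for all $E\subseteq F$ in $\cF$;
\item[(R)] whenever $\rho(F)=A\cup B$, one of the sets $A,B$ contains a value of $\rho$;
\item[(S)] every $F\in\cF$ has a subset $E\in\cF$ with $\bigcap\{\rho(E\setminus K):K\text{ finite}\}=\emptyset$.
\end{itemize}
\end{definition}

By (R), the subsets of $\Lambda$ that contain no value of $\rho$ form an ideal $\I_\rho$. The \emph{tails} of $F\in\cF$ are the members of the countable family
$$\cT(F)=\{\rho(F\setminus K):K\text{ finite}\}.$$
By (M), the intersection of two tails contains a third one. Hence the supersets of tails form a filter $\cG(F)$, and $\cG(F)\subseteq\I_\rho^+$.

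A sequence $h:\Lambda\to X$ in a topological space \emph{converges along $F$} to $x$ if $h^{-1}[U]\in\cG(F)$ for every neighborhood $U$ of $x$. (In \cite{FKK} one says that $h\restriction\rho(F)$ is $\rho$-convergent.) The class $\FinBW(\rho)$ consists of the spaces in which every $h:\Lambda\to X$ converges along some $F\in\cF$.

\begin{definition}
A partition regular function $\rho$:
\begin{enumerate}
\item is $P^+$ if for every decreasing sequence of sets $A_n\in\I_\rho^+$ there is $E\in\cF$ with $\{A_n:n\in\omega\}\subseteq\cG(E)$;
\item is $P^-$ if this holds whenever, in addition, $A_n\setminus A_{n+1}\in\I_\rho$ for all $n$;
\item has \emph{small accretions} if every $F\in\cF$ has a subset $E\in\cF$ such that $\rho(E)\setminus T\in\I_\rho$ for all $T\in\cT(E)$.
\end{enumerate}
\end{definition}

For an ideal $\I$, the identity function $\rho_\I$ on $\I^+$ is partition regular, has small accretions and satisfies $\I_{\rho_\I}=\I$. In this case $\cG(F)=\{B:F\subseteq^*B\}$, so convergence along $F$ is ordinary convergence of $h\restriction F$. We put $\FinBW(\I)=\FinBW(\rho_\I)$, and $\I$ is called $P^-$ if $\rho_\I$ is $P^-$.

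From now on, $\rho_i:\cF_i\to[\Lambda_i]^\omega$ for $i=1,2$ are partition regular. We write $\I_i$, $\cT_i(F)$ and $\cG_i(F)$ for their ideals, tails and filters.

\begin{definition}
The \emph{Kat\v{e}tov order} is defined as follows:
\begin{enumerate}
\item $\I_2\leq_K\I_1$ if there is $f:\Lambda_1\to\Lambda_2$ with $f[Y]\in\I_2^+$ for all $Y\in\I_1^+$;
\item $\rho_2\leq_K\rho_1$ if there is $f:\Lambda_1\to\Lambda_2$ such that for every $F\in\cF_1$ some $E\in\cF_2$ satisfies $f[\cT_1(F)]\subseteq\cG_2(E)$.
\end{enumerate}
\end{definition}

\subsection{Mr\'{o}wka spaces}

Let $\cA$ be an infinite \emph{almost disjoint family} on $\Lambda$, i.e.\ a family of infinite subsets of $\Lambda$ with finite pairwise intersections. For $A\in\cA$ put $\widehat A=A\cup\{A\}$. The one-point compactification of the Mr\'{o}wka space of $\cA$ is
$$\Phi(\cA)=\Lambda\cup\cA\cup\{\infty\}$$
with the following topology. Points of $\Lambda$ are isolated. Basic neighborhoods of a point $A\in\cA$ are the sets $\widehat A\setminus L$ with $L\subseteq\Lambda$ finite. Basic neighborhoods of $\infty$ are the complements of finite unions of sets $\widehat A$ and finite subsets of $\Lambda$. This space is Hausdorff, compact, separable and of cardinality $|\cA|$.

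\section{Thick and thin families}

\begin{definition}
Let $\I$ be an ideal on $\Lambda$ and let $\cB$ be a nonempty countable family of subsets of $\Lambda$.
\begin{enumerate}
\item A set $Y$ is a \emph{lower bound} of $\cB$ if $Y\setminus B\in\I$ for every $B\in\cB$.
\item $\cB$ is \emph{$\I$-thick} if it has a lower bound in $\I^+$. Otherwise it is \emph{$\I$-thin}.
\item A set $A$ \emph{avoids} $\cB$ if $A\cap B$ is finite for some $B\in\cB$.
\end{enumerate}
\end{definition}

Three facts are immediate. A singleton $\{B\}$ is thin if and only if $B\in\I$. Finite intersections of members of a thick family are positive. A thick family stays thick when countably many sets from $\I^*$ are added to it.

The next proposition is all that we need from $P^-$ and small accretions. Similar arguments appear in the proofs of \cite[Lemma~15.1]{FKK} and \cite[Proposition~2.6(3)]{Critical}.

\begin{proposition}\label{prop:thick}
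Let $\rho:\cF\to[\Lambda]^\omega$ be partition regular.
\begin{enumerate}
\item If $\rho$ is $P^-$, then every $\I_\rho$-thick family is contained in $\cG(E)$ for some $E\in\cF$.\label{prop:thick:P}
\item If $\rho$ has small accretions, then $\cT(F)$ is $\I_\rho$-thick for every $F\in\cF$.\label{prop:thick:acc}
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{prop:thick:P}) Let $Y$ be a positive lower bound of $\{B_n:n\in\omega\}$. The sets $A_n=Y\cap B_0\cap\dots\cap B_n$ decrease and satisfy $Y\setminus A_n\in\I_\rho$. So $P^-$ applies to them.

(\ref{prop:thick:acc}) Take $E\subseteq F$ as in the definition of small accretions. By (M), every tail of $F$ contains a tail of $E$. Hence $\rho(E)$ is a positive lower bound of $\cT(F)$.
\end{proof}

The following lemma provides one step of the recursion. Its proof is the familiar argument behind the Rasiowa--Sikorski lemma \cite{RS}.

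\begin{lemma}\label{lem:diagonal}
Let $\rho:\cF\to[\Lambda]^\omega$ be partition regular, let $F\in\cF$, and let $\cH_n$ for $n\in\omega$ be $\I_\rho$-thin families. Suppose that every $\cH_n$ is a singleton or that $\rho$ has small accretions. Then there is an infinite $A\subseteq\Lambda$ that avoids every $\cH_n$ and satisfies $A\subseteq^*T$ for all $T\in\cT(F)$.
\end{lemma}

\begin{proof}
Let $\cT(F)=\{T_n:n\in\omega\}$. It is enough to choose $H_n\in\cH_n$ so that all the sets
$$Z_n=\bigcap_{i\leq n}(T_i\setminus H_i)$$
are positive. Indeed, we can then pick distinct points $a_n\in Z_n$ and put $A=\{a_n:n\in\omega\}$.

If $\cH_n=\{H_n\}$ for all $n$, then each $H_n$ is in $\I_\rho$, so each $Z_n$ is positive.

If $\rho$ has small accretions, let $Y_0$ be a positive lower bound of $\cT(F)$. A positive set $Y_n$ is not a lower bound of $\cH_n$, so we can inductively choose $H_n\in\cH_n$ such that $Y_{n+1}=Y_n\setminus H_n$ is positive. Since $Y_{n+1}\setminus Z_n\subseteq\bigcup_{i\leq n}(Y_0\setminus T_i)\in\I_\rho$, each $Z_n$ is positive.
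\end{proof}

\section{Distinguishing \texorpdfstring{$\FinBW$}{FinBW} classes by Mr\'{o}wka spaces}

We begin with a criterion for membership in $\FinBW(\rho_1)$. It takes the place of \cite[Lemmas~12.1 and 14.1]{FKK}, and its prototype is the criterion for Ramsey spaces in \cite[Section~4]{KubisSzeptycki}.

\begin{lemma}\label{lem:convergence}
Let $\rho_1$ be $P^-$ and let $\cA$ be an infinite almost disjoint family on $\Lambda_2$. Suppose that for every $f:\Lambda_1\to\Lambda_2$ there is an $\I_1$-thick family $\cB$ such that all but countably many $A\in\cA$ avoid $f[\cB]$. Then $\Phi(\cA)\in\FinBW(\rho_1)$.
\end{lemma}

\begin{proof}
Let $h:\Lambda_1\to\Phi(\cA)$. If a fiber of $h$ is positive, then $h$ is constant on some $\rho_1(E)$ and converges along $E$. So we may assume that
$$\cD=\{\Lambda_1\setminus h^{-1}[S]:S\subseteq\Phi(\cA)\text{ is finite}\}\subseteq\I_1^*.$$
The family $\cD$ is countable, because the range of $h$ is countable.

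\emph{Case (1): $h^{-1}[A]\in\I_1^+$ for some $A\in\cA$.}
The family $\{h^{-1}[A]\}\cup\cD$ is thick, so by Proposition~\ref{prop:thick}(\ref{prop:thick:P}) it is contained in some $\cG_1(E)$. Then $h^{-1}[A\setminus L]\in\cG_1(E)$ for every finite $L$. Thus $h$ converges along $E$ to the point $A$.

\emph{Case (2): $h^{-1}[A]\in\I_1$ for all $A\in\cA$.}
Take any $f:\Lambda_1\to\Lambda_2$ that agrees with $h$ on $h^{-1}[\Lambda_2]$, and take $\cB$ from the hypothesis. Let $\cA_0$ be the countable set of those $A\in\cA$ that do not avoid $f[\cB]$. The family
$$\cB\cup\{\Lambda_1\setminus h^{-1}[A]:A\in\cA_0\}\cup\cD$$
is thick, so it is contained in some $\cG_1(E)$.

For every $A\in\cA$ there is $B\in\cG_1(E)$ such that $S=h[B]\cap\widehat A$ is finite. For $A\in\cA_0$ take $B=\Lambda_1\setminus h^{-1}[A]$. For the other $A$ take $B\in\cB$ with $f[B]\cap A$ finite, and note that $h[B]\cap A\subseteq f[B]$. The set $B\setminus h^{-1}[S]$ belongs to $\cG_1(E)$ and is disjoint from $h^{-1}[\widehat A]$. Hence $\cG_1(E)$ contains the complement of each $h^{-1}[\widehat A]$, as well as all members of $\cD$. So $h$ converges along $E$ to $\infty$.
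\end{proof}

We can now construct the space. Case (a) below is \cite[Theorem~14.3]{FKK}, and case (b) is the corrected form of \cite[Theorem~15.2]{FKK}.

\begin{theorem}[Assume CH]\label{thm:construction}
Let $\rho_1$ be $P^-$, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\I_2\not\leq_K\I_1$;
\item[(b)] $\rho_2\not\leq_K\rho_1$, $\rho_2$ is $P^-$, and both functions have small accretions.
\end{itemize}
Then $\Phi(\cA)\in\FinBW(\rho_1)\setminus\FinBW(\rho_2)$ for some almost disjoint family $\cA\subseteq\I_2$ of cardinality $\continuum$.
\end{theorem}

\begin{proof}
\emph{For every $f:\Lambda_1\to\Lambda_2$ there is an $\I_1$-thick family $\cB_f$ such that $f[\cB_f]$ is $\I_2$-thin.}
Under (a), take $\cB_f=\{Y\}$, where $Y\in\I_1^+$ and $f[Y]\in\I_2$. Under (b), take $\cB_f=\cT_1(F)$, where $F$ is such that $f[\cT_1(F)]$ is contained in no $\cG_2(E)$, and apply both items of Proposition~\ref{prop:thick}.

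\emph{Every infinite $A\subseteq\Lambda_2$ has an infinite subset in $\I_2$.}
Take an injection $f:\Lambda_1\to A$. Finite intersections of members of the countable family $\cB_f$ are infinite, so there is an infinite $P$ with $P\subseteq^*B$ for all $B\in\cB_f$. Then $f[P]$ is a lower bound of the thin family $f[\cB_f]$, so $f[P]\in\I_2$.

\emph{The recursion.}
By CH we can list all functions $\Lambda_1\to\Lambda_2$ as $\{f_\alpha:\alpha<\omega_1\}$ and write $\cF_2=\{F_\alpha:\alpha<\omega_1\}$, allowing repetitions. We choose infinite sets $A_\alpha\in\I_2$ such that:
\begin{itemize}
\item[(i)] $A_\alpha\subseteq^*T$ for every $T\in\cT_2(F_\alpha)$;
\item[(ii)] $A_\alpha$ avoids $f_\beta[\cB_{f_\beta}]$ for every $\beta\leq\alpha$;
\item[(iii)] $A_\alpha$ avoids $\{A_\beta\}$ for every $\beta<\alpha$.
\end{itemize}
Conditions (ii) and (iii) involve countably many thin families, and under (a) all of them are singletons. So Lemma~\ref{lem:diagonal} gives an infinite set satisfying (i)--(iii). Let $A_\alpha$ be any infinite subset of it that belongs to $\I_2$.

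\emph{The space.}
By (iii), $\cA=\{A_\alpha:\alpha<\omega_1\}$ is almost disjoint and has cardinality $\omega_1=\continuum$. By (ii) and Lemma~\ref{lem:convergence}, $\Phi(\cA)\in\FinBW(\rho_1)$. Finally, the inclusion map $\Lambda_2\to\Phi(\cA)$ converges along no $F_\alpha$. Indeed, each point other than $\infty$ has a neighborhood whose trace on $\Lambda_2$ is in $\I_2$. By (i), the neighborhood $\Phi(\cA)\setminus\widehat{A_\alpha}$ of $\infty$ contains no tail of $F_\alpha$. Hence $\Phi(\cA)\notin\FinBW(\rho_2)$.
\end{proof}

\section{The characterization via Kat\v{e}tov order}

The converse implications are the easy ones and do not need CH. They are due to \cite[Proposition~7.5 and Theorem~11.1]{FKK}, and we include their proofs for completeness.

\begin{proposition}\ \label{prop:easy}
\begin{enumerate}
\item If $\rho_2\leq_K\rho_1$, then $\FinBW(\rho_1)\subseteq\FinBW(\rho_2)$.\label{prop:easy:inclusion}
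\item Suppose that $\rho_2$ is $P^+$ or that $\rho_1=\rho_{\I_1}$. If $\I_2\leq_K\I_1$, then $\rho_2\leq_K\rho_1$.\label{prop:easy:ideals}
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{prop:easy:inclusion}) Let $f$ witness $\rho_2\leq_K\rho_1$, let $X\in\FinBW(\rho_1)$ and let $g:\Lambda_2\to X$. Then $g\circ f$ converges along some $F$ to some $x$. Take $E$ with $f[\cT_1(F)]\subseteq\cG_2(E)$. For each neighborhood $U$ of $x$, the set $g^{-1}[U]$ contains a member of $f[\cT_1(F)]$. So $g$ converges along $E$ to $x$.

(\ref{prop:easy:ideals}) Let $f$ witness $\I_2\leq_K\I_1$ and let $F\in\cF_1$. Suppose that $\rho_2$ is $P^+$. Take a decreasing sequence of tails $T_n$ of $F$ such that every tail contains some $T_n$. The sets $f[T_n]$ are positive and decrease, so they lie in a common $\cG_2(E)$. Then $f[\cT_1(F)]\subseteq\cG_2(E)$.

Now suppose that $\rho_1=\rho_{\I_1}$. Since $f[F]\in\I_2^+$, conditions (S) and (M) give $E\in\cF_2$ such that $\cG_2(E)$ contains $f[F]$ and all cofinite sets. Hence it contains $f[F\setminus K]\supseteq f[F]\setminus f[K]$ for every finite $K$.
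\end{proof}

\begin{theorem}[Assume CH]\label{thm:main}
Let $\rho_1,\rho_2$ be partition regular and let $\I$ be an ideal.
\begin{itemize}
\item[(1)] If $\rho_1$ and $\rho_2$ are $P^-$ and have small accretions, then
$$\rho_2\not\leq_K\rho_1\iff\FinBW(\rho_1)\setminus\FinBW(\rho_2)\neq\emptyset.$$
\item[(2a)] If $\rho_1$ is $P^-$ and $\rho_2$ is $P^+$, then
$$\I_{\rho_2}\not\leq_K\I_{\rho_1}\iff\FinBW(\rho_1)\setminus\FinBW(\rho_2)\neq\emptyset.$$
\item[(2b)] If $\I$ is $P^-$, then
$$\I_{\rho_2}\not\leq_K\I\iff\FinBW(\I)\setminus\FinBW(\rho_2)\neq\emptyset.$$
\end{itemize}
Each of these differences, when nonempty, contains a space $\Phi(\cA)$ with $\cA$ almost disjoint and $|\cA|=\continuum$. Such a space is Hausdorff, compact, separable and of cardinality $\continuum$.
\end{theorem}

\begin{proof}
In (2b) put $\rho_1=\rho_\I$. If the left-hand side holds, Theorem~\ref{thm:construction} provides the space, by case (b) for item (1) and by case (a) for the other items. If it fails, the difference is empty by Proposition~\ref{prop:easy}.
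\end{proof}

\begin{remark}
Small accretions of $\rho_1$ can be omitted in item (1) if one of the two functions is $P^+$. If $\rho_2$ is $P^+$, this follows from item (2a) and Proposition~\ref{prop:easy}. If $\rho_1$ is $P^+$, the proof above works unchanged. Indeed, thickness of $\cB_f=\cT_1(F)$ was used only to know that its finite intersections are infinite, and that it lies in some $\cG_1(E)$ together with any countably many sets from $\I_1^*$. Both facts hold when $\rho_1$ is $P^+$.
\end{remark}

\section{The assumption of small accretions}

We now show that the assumption on $\rho_1$ in Theorem~\ref{thm:main}(1) cannot be reduced to $P^-$ alone. The example contradicts \cite[Theorems~15.2 and 16.1(1)]{FKK} as stated there, whether or not spaces are required to be Hausdorff. The use of nowhere dense sets and the coding by an almost disjoint family are borrowed from \cite[Example~15.5]{FKK}.

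\begin{example}\label{ex:counter}
There are partition regular functions $\rho_1$ and $\rho_2$ such that:
\begin{enumerate}
\item both are $P^-$, and $\rho_2$ has small accretions;
\item $\rho_2\not\leq_K\rho_1$;
\item $\FinBW(\rho_1)\subseteq\FinBW(\rho_2)$.
\end{enumerate}
\end{example}

\begin{proof}
Let $Q=\mathbb{Q}\cap[0,1]=\{q_n:n\in\omega\}$, let $\nwd$ be the ideal of nowhere dense subsets of $Q$, and let $\rho_2=\rho_{\nwd}$. Fix disjoint infinite sets $D_0,D_1\in\nwd$. Let $\cS$ be the set of all decreasing sequences $s=(T^s_n)_{n\in\omega}$ in $\nwd^+$ that have empty intersection and are of at least one of the following types:
\begin{itemize}
\item[(I)] $T^s_0\setminus T^s_n$ is finite for every $n$;
\item[(II)] every $T^s_n$ meets both $D_0$ and $D_1$.
\end{itemize}
Since $|\cS|\leq\continuum$, there are infinite sets $M_s\subseteq\omega$, for $s\in\cS$, with finite pairwise intersections. Define
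$$\cF_1=\{M_s\setminus K:s\in\cS,\ K\text{ finite}\},\qquad \rho_1(M_s\setminus K)=T^s_{\min(M_s\setminus K)}.$$
Two members of $\cF_1$ that are comparable under inclusion come from the same $s$. So $\rho_1$ is well defined and satisfies (M). The filter $\cG_1(M_s\setminus K)$ is generated by the sets $T^s_n$, and (S) holds because their intersection is empty. Each $Y\in\nwd^+$ yields the sequence $s(Y)=(Y\setminus\{q_i:i<n\})_{n\in\omega}$ of type (I), so $Y$ contains a value of $\rho_1$. This gives (R) and $\I_{\rho_1}=\nwd$.

(1) Like every $\rho_\I$, the function $\rho_2$ has small accretions. Let $A_n\in\nwd^+$ be decreasing with $A_n\setminus A_{n+1}\in\nwd$. The set $A_0$ is dense in some open interval $J$, and then so is every $A_n$. Let $\{J_n:n\in\omega\}$ be a base of $J$ consisting of nonempty sets, and pick $y_n\in A_n\cap J_n$. Then $Y=\{y_n:n\in\omega\}\in\nwd^+$ and $Y\subseteq^*A_n$ for all $n$. So all $A_n$ lie in $\cG_2(Y)=\cG_1(M_{s(Y)})$, and both functions are $P^-$.

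(2) Let $f:Q\to Q$. By compactness of $[0,1]$, there is a point $x$ such that $f^{-1}[U]\in\nwd^+$ for every neighborhood $U$ of $x$. Likewise, for $i=0,1$ there is a point $x_i$ such that $f^{-1}[U]\cap D_i$ is infinite for every neighborhood $U$ of $x_i$. Let $U_n$ be the $2^{-n}$-neighborhood of $\{x,x_0,x_1\}$. The sets
$$T^s_n=f^{-1}[U_n]\setminus\{q_i:i<n\}$$
form a sequence $s\in\cS$ of type (II). Suppose that $f[\cT_1(M_s)]\subseteq\cG_2(E)$ for some $E\in\nwd^+$. Then $E\subseteq^*f[T^s_n]\subseteq U_n$ for all $n$. So $E$ has at most three accumulation points and is nowhere dense, a contradiction.

(3) Let $X\in\FinBW(\rho_1)$ and $g:Q\to X$. Say that a point \emph{absorbs} a subset of $X$ if all its neighborhoods contain that subset.

Suppose first that some set $\{p_0,p_1\}\subseteq X$ is absorbed by no point. This is so in every Hausdorff space with at least two points. Let $h:Q\to X$ be equal to $p_i$ on $D_i$ and to $g$ elsewhere. Then $h$ converges along some $M_s\setminus K$. If $s$ were of type (II), the limit would absorb $\{p_0,p_1\}$. So $s$ is of type (I), and $h\restriction T^s_0$ converges in the ordinary sense. Hence $g$ converges on $T^s_0\setminus(D_0\cup D_1)\in\nwd^+$.

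Otherwise every pair, and by induction every finite set, is absorbed by some point. Let $h(q_n)$ absorb $\{g(q_i):i\leq n\}$, and let $x$ be a limit of $h$ along a member of $\cF_1$. Every open neighborhood of $x$ contains $h(q_n)$ for infinitely many $n$, and therefore contains $g[Q]$. So $g$ converges to $x$.

In both cases $g$ converges on a set from $\nwd^+$, so $X\in\FinBW(\rho_2)$.
\end{proof}

\begin{remark}
The gap in \cite{FKK} is in the proof of Lemma~14.1. There a set $F$ is chosen with $\rho(F)\subseteq\rho(E)$, and a property of the tails of $E$ is then applied to the tails of $F$. This step needs $\cT(E)\subseteq\cG(F)$, which $P^-$ alone does not provide. The applications of \cite[Theorem~16.1(1)]{FKK} in that paper are unaffected. In each of them $\rho_1$ is given by finite sums, pairs, differences or an ideal, and these functions have small accretions by \cite[Proposition~4.3]{FKK}.
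\end{remark}

\end{document}
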